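# A short proof of non-asymptotic mixing for MALA, with the optimal error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee, Hairer and Vanden-Eijnden proved that, for a class of superquadratic potentials, the Metropolis-adjusted Langevin algorithm with step size $h$ converges exponentially fast in physical time, up to an error $e^{-c/h^{1/4}}$. We give a short, self-contained proof under weaker hypotheses. It uses no stochastic calculus, no numerical error analysis, no drift condition for the chain and no Harris theorem. The proof gives the smaller error $e^{-c/\sqrt h}$. One further lemma improves this to $e^{-c/h}$, which we show is optimal.

## 1. Introduction

### 1.1 The theorem

Let $\beta>0$, and let $\mu$ be the probability measure on $\mathbb R^n$ with density proportional to $e^{-\beta U}$. From a point $x$, the Metropolis-adjusted Langevin algorithm (MALA) proposes
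$$x-h\nabla U(x)+\sqrt{2h/\beta}\,\xi,\qquad \xi\sim\mathcal N(0,I),$$
and then applies the Metropolis–Hastings rule for $\mu$. Let $P_h$ be its transition kernel. We write $\|\nu\|_{\rm TV}=\sup_{|f|\le1}|\nu(f)|$, so that two probability measures are at distance at most $2$.

The assumptions of [1] are that $U\in C^4$ and:

* **(A)** $U\ge1$ and $U(x)/|x|^2\to\infty$ as $|x|\to\infty$.
* **(B)** $\Delta U\le c_0|\nabla U|^2-d_0U$ wherever $U$ is large, for some $c_0\in(0,\beta)$ and $d_0>0$.
* **(C)** $D^2U$ is bounded below.
* **(D)** The derivatives of $U$ of orders $1$ to $4$ are bounded by a constant times $U$.

(In [1], the growth in (A) is required as $U(x)\to\infty$. This is equivalent: $\log U$ is Lipschitz and $e^{-\beta U}$ is integrable, which forces $U(x)\to\infty$ as $|x|\to\infty$.)

For such light-tailed targets, MALA is in general not geometrically ergodic [2]. The following theorem is the substitute. In it, $\Phi=e^{\theta U}$ for a suitable fixed $\theta\in(0,\beta-c_0)$.

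**Theorem A** ([1, Theorem 3.1]). *Assume (A)–(D). There is $\bar\delta\in(0,1)$, and for every $E_0>0$ there are $C_1,C_2,h_c>0$, such that*
$$\big\|P_h^{k\lfloor1/h\rfloor}(x,\cdot)-\mu\big\|_{\rm TV}\le C_1\Phi(x)\big(\bar\delta^{\,k}+e^{-C_2/h^{1/4}}\big)\tag{1}$$
*for all $k\in\mathbb N$, all $h<h_c$ and all $x$ with $U(x)<E_0$.*

### 1.2 Previous work

The proof in [1] applies Harris' theorem to a modified chain confined to a sublevel set of $U$. The minorization condition comes from a total variation comparison of that chain with the Euler scheme and the Langevin diffusion. This needs strong error estimates, Girsanov's theorem and an expansion of the rejection probability. The drift condition comes from a fourth-order expansion of $e^{\theta U}$ and a geometric argument at the boundary of the sublevel set.

I know of no other proof under (A)–(D), and of no improvement of the exponent $1/4$. Later work treats different settings:

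* Durmus and Moulines [3] remove the additive error when $D^2U$ and $D^3U$ are bounded and $U$ is strongly convex outside a ball. They also use drift and minorization. Their hypotheses exclude (A).
* The coupling methods of [4, 5, 6] need a contractive coupling, which is either assumed or derived from convexity-type conditions.
* The conductance bounds of [7, 8] assume a bounded Hessian and a start with a density. Liu and Tong [9] obtain a spectral gap for strongly log-concave targets whose potential is a function with Lipschitz gradient plus a Lipschitz function.

### 1.3 What is new

We normalize $\beta=1$ and assume only that $U\in C^2$ and that, for some $K\ge1$, $a\in(0,1)$ and $b>0$:

* **(H1)** $U\ge1$ and $\int e^{-U/2}\,dx<\infty$.
* **(H2)** $a|\nabla U|^2-\Delta U\ge b$ outside a ball.
* **(H3)** $D^2U\ge-KI$.
* **(H4)** $|\nabla U|\le KU$ and $\|D^2U\|\le KU$ (operator norm).

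**Theorem 1.** *Assume (H1)–(H4). For every $\theta>0$ there is $c>0$ such that*
$$\|P_h^m(x,\cdot)-\mu\|_{\rm TV}\le2e^{\theta U(x)}\big(e^{-cmh}+e^{-c/\sqrt h}\big)$$
*for all $x\in\mathbb R^n$, all integers $m\ge0$ and all $h\in(0,1]$.*

*Theorem 1 implies Theorem A.* MALA for $(U,\beta,h)$ is the same chain as MALA for $(1+\beta U,\,1,\,h/\beta)$. Under (A)–(D), the potential $1+\beta U$ satisfies (H1)–(H4) with $a=c_0/\beta$. Let $h\le\min(1,\beta)$, and apply Theorem 1 with $\theta/\beta$ in place of $\theta$ and with $m=k\lfloor1/h\rfloor\ge k/(2h)$. This gives (1) with $\bar\delta=e^{-c/(2\beta)}$, $C_1=2e^{\theta/\beta}$ and $C_2=c\sqrt\beta$. Every $\theta>0$ is allowed, and no constant depends on $E_0$. ∎

The main contribution is the proof of Theorem 1, which is given in full in Section 2. It rests on one algebraic lower bound for the Metropolis kernel, used twice:

1. Over a single step, the bound turns the Poincaré inequality for $\mu$ into convergence of the chain in $L^2(\mu)$.
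2. Multiplied along a path, it telescopes, and turns convergence in $L^2(\mu)$ into convergence from a given point.

Beyond calculus, the only outside facts used are the Poincaré inequality on a Euclidean ball and Kolmogorov's maximal inequality. Neither the diffusion nor a confined chain appears, and we never expand the rejection probability.

Section 3, which is not needed for Theorem A, determines the correct exponent.

**Theorem 2.**

*(i) Theorem 1 holds with $e^{-c/h}$ in place of $e^{-c/\sqrt h}$.*

*(ii) Let $n=\beta=1$ and $U=\cosh$, which satisfies (A)–(D). For all small $h$ and all $m\le e^{1/(5h)}$,*
$$\|P_h^m(0,\cdot)-\mu\|_{\rm TV}\ge e^{-9/h}.$$

Thus $h^{1/4}$ in (1) can be replaced by $h$, although the introduction of the preprint [1] describes the power $1/4$ as sharp. Taking $k=\lceil h^{-2}\rceil$ and using (ii) shows that no higher power of $h$ is possible. As in Theorem A, we do not track the dependence of the constants on the dimension.

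**Sources of the ideas.** Conjugation by $e^{U/2}$ in Lemma 1 is a discrete form of the classical ground-state transform. Lemma 2 is known [10] and is reproved for completeness. Lemma 3 proceeds through a weak Poincaré inequality in the sense of [11, 12]. Splitting a function into a smooth part and a small remainder was used for Metropolis chains in [13]. Using the first accepted move as a warm start, as in (9), is a known device; see for example [14].

## 2. Proof of Theorem 1

Fix $h\in(0,1]$, and write $P=P_h$ and $\mu(dx)=Z^{-1}e^{-U(x)}dx$. Variances are taken under $\mu$, functions are measurable, and balls are closed. The letters $C,c$ denote positive constants that depend only on $U$ and $n$ and may change from line to line. Since $U\ge1$, constants and powers of $U(x)$ can be absorbed into $e^{CU(x)}$.

Let $\gamma_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/(4t)}$. The proposal density is $q(x,y)=\gamma_h(y-x+h\nabla U(x))$, and
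$$P(x,dy)=p(x,y)\,dy+r(x)\,\delta_x(dy),\qquad p(x,y)=\min\big\{q(x,y),\ e^{U(x)-U(y)}q(y,x)\big\},\tag{2}$$
where $r(x)=1-\int p(x,y)\,dy$. The function $e^{-U(x)}p(x,y)$ is symmetric, so $\mu P=\mu$.

By (H4), $\log U$ is $K$-Lipschitz. Hence
$$U\le e^KU(x)\quad\text{and}\quad|\nabla U|,\ \|D^2U\|\le Ke^KU(x)\qquad\text{on }B(x,1).\tag{3}$$
By (H1) and the bound $U^2e^{-U}\le Ce^{-U/4}e^{-U/2}$,
$$\mu\big(U^2\mathbf 1_{\{U>L\}}\big)\le Ce^{-L/4}\qquad(L\ge0).\tag{4}$$

### 2.1 The lower bound on the kernel

Put $h'=h/(1+Kh)$, so that $ch\le h'\le h$.

**Lemma 1.** *If $|\nabla U(x)|\le G$ and $|\nabla U(y)|\le G$, then*
$$p(x,y)\ge e^{-h(G^2+nK)}\,e^{(U(x)-U(y))/2}\,\gamma_{h'}(y-x).$$

*Proof.* Let $z=y-x$. Expanding the square in $q$ gives
$$e^{(U(y)-U(x))/2}q(x,y)=\gamma_h(z)\exp\Big(\tfrac12\big[U(y)-U(x)-\nabla U(x)\cdot z\big]-\tfrac h4|\nabla U(x)|^2\Big).$$
By (H3), the square bracket is at least $-K|z|^2/2$. So the right side is at least
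$$\gamma_h(z)\,e^{-K|z|^2/4-hG^2/4}=(1+Kh)^{-n/2}e^{-hG^2/4}\gamma_{h'}(z)\ge e^{-h(G^2+nK)}\gamma_{h'}(z).$$
The same bound holds with $x$ and $y$ exchanged. By (2), $e^{(U(y)-U(x))/2}p(x,y)$ is the minimum of the two quantities just bounded. ∎

Suppose $U(x)\le h^{-1/2}$ and $|y-x|\le\sqrt h$. By (3), we may take $G=Ch^{-1/2}$, and $|U(x)-U(y)|\le C$. Therefore
$$U(x)\le h^{-1/2}\quad\Longrightarrow\quad p(x,\cdot)\ge ch^{-n/2}\text{ on }B(x,\sqrt h),\quad\text{and hence}\quad r(x)\le1-c.\tag{5}$$

### 2.2 Convergence in mean square

**Lemma 2.** *If $g$ is bounded and $C^1$ with $|\nabla g|\in L^2(\mu)$, then $\operatorname{Var}g\le C\mu(|\nabla g|^2)$.*

*Proof.* The vector field $g^2e^{-U}\nabla U$ and its divergence are integrable, by (H4) and (4). So the divergence has integral zero, which gives
$$\mu\big(g^2(|\nabla U|^2-\Delta U)\big)=2\mu(g\,\nabla g\cdot\nabla U)\le(1-a)\,\mu(g^2|\nabla U|^2)+\frac{\mu(|\nabla g|^2)}{1-a}.$$
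By (H2), $a|\nabla U|^2-\Delta U\ge b-C\mathbf 1_B$ for some ball $B$. Hence
$$b\,\mu(g^2)\le C\mu(|\nabla g|^2)+C\int_Bg^2\,dx.$$
After subtracting a constant from $g$, we may assume $\int_Bg\,dx=0$. The Poincaré inequality on $B$ then gives $\int_Bg^2\,dx\le C\int_B|\nabla g|^2\,dx\le C\mu(|\nabla g|^2)$. ∎

**Lemma 3.** *If $|f|\le1$, then $\operatorname{Var}(P^mf)\le e^{-cmh}+Ce^{-c/\sqrt h}$ for all $m\ge0$.*

*Proof.* Fix a smooth probability density $\phi$ supported in the unit ball. Put $\phi_h(z)=h^{-n/2}\phi(z/\sqrt h)$ and $g=f*\phi_h$. For every real $t$ we have $g-t=(f-t)*\phi_h$ and $\nabla g=(f-t)*\nabla\phi_h$. By Cauchy–Schwarz, for every $z\in\mathbb R^n$,
$$|g(z)-t|^2+h|\nabla g(z)|^2\le Ch^{-n/2}\int_{B(z,\sqrt h)}(f(y)-t)^2\,dy.\tag{6}$$
Take $z=x$ and $t=Pf(x)$. The right side is always at most $C$. If $U(x)\le h^{-1/2}$, then by (5) it is at most $C\int(f(y)-Pf(x))^2P(x,dy)$. Thus
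$$|g-Pf|^2+h|\nabla g|^2\le C\big(P(f^2)-(Pf)^2\big)+C\,\mathbf 1_{\{U>h^{-1/2}\}}.\tag{7}$$
Since $\mu P=\mu$, the $\mu$-integral of $P(f^2)-(Pf)^2$ equals $\operatorname{Var}f-\operatorname{Var}(Pf)$. Put $\varepsilon=\mu(U>h^{-1/2})$. Lemma 2, (7) and $h\le1$ give a constant $C_0$ such that
$$\operatorname{Var}(Pf)\le2\mu(|g-Pf|^2)+2\operatorname{Var}g\le\frac{C_0}h\big(\operatorname{Var}f-\operatorname{Var}(Pf)+\varepsilon\big).$$
That is, $\operatorname{Var}(Pf)\le(1+h/C_0)^{-1}(\operatorname{Var}f+\varepsilon)$. Since $|Pf|\le1$, we can iterate:
$$\operatorname{Var}(P^mf)\le(1+h/C_0)^{-m}+C_0\,\varepsilon/h.\tag{8}$$
By (4), $\varepsilon/h\le Ce^{-c/\sqrt h}$. ∎

### 2.3 From averages to points

Let $N=\lceil1/h\rceil$.

**Lemma 4.** *If $U(x)\le h^{-1/2}$ and $0\le u\le1$, then*
$$P^Nu(x)\le e^{CU(x)}\mu(u)^{1/(3n)}+e^{-c/h}.$$

*Proof.* Let $\rho\in(0,1]$ be any number with $\mu(u)\le\rho^{3n}$. It suffices to prove $P^Nu(x)\le e^{CU(x)}\rho+e^{-c/h}$. We will use that $\rho^{-3n/2}\mu(u)\le\rho$.

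*Case 1: $\rho^3\le h$.* By (2), $p(x,y)\le h^{-n/2}e^{U(x)-U(y)}$. Since $\mu(P^ju)=\mu(u)$, this gives
$$P^{j+1}u(x)\le r(x)\,P^ju(x)+Ze^{U(x)}h^{-n/2}\mu(u).$$
By (5), $r(x)\le1-c$. Summing a geometric series, we get for all $j\ge0$
$$P^ju(x)\le(1-c)^j\,u(x)+Ce^{U(x)}h^{-n/2}\mu(u).\tag{9}$$
Take $j=N$ and use $h^{-n/2}\le\rho^{-3n/2}$.

*Case 2: $\rho^3>h$.* Let $j=\lceil\rho^3/h\rceil$, so that $j\le N$ and $\rho^3\le jh\le2\rho^3$. Put $v=P^{N-j}u$. Then $0\le v\le1$ and $\mu(v)=\mu(u)$.

Let $S_0=x,S_1,S_2,\dots$ be the random walk whose increments have density $\gamma_{h'}$. Let $E$ be the event that $S_1,\dots,S_j\in B(x,\rho)$. Kolmogorov's maximal inequality gives
$$\mathbb P(E^c)\le\rho^{-2}\,\mathbb E|S_j-x|^2=2njh'\rho^{-2}\le4n\rho.$$

On $B(x,\rho)$ we have $|\nabla U|\le G:=Ke^KU(x)$, by (3). Multiply the bounds of Lemma 1 along a path $x=x_0,x_1,\dots,x_j$ in this ball. The factors $e^{(U(x_{i-1})-U(x_i))/2}$ telescope to $e^{(U(x)-U(x_j))/2}\ge e^{-G\rho}$. Hence
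$$\prod_{i=1}^jp(x_{i-1},x_i)\ge\kappa\prod_{i=1}^j\gamma_{h'}(x_i-x_{i-1}),\qquad\kappa=e^{-jh(G^2+nK)-G\rho}\ge1-CU(x)^2\rho.$$
Integrating $1-v(x_j)\ge0$ over these paths yields $1-P^jv(x)\ge\kappa\,\mathbb E[(1-v(S_j))\mathbf 1_E]$. Therefore
$$P^Nu(x)=P^jv(x)\le(1-\kappa)+\mathbb P(E^c)+\mathbb E\big[v(S_j)\mathbf 1_{B(x,\rho)}(S_j)\big].$$
The first two terms add up to at most $CU(x)^2\rho$. The density of $S_j$ is at most $(jh')^{-n/2}\le C\rho^{-3n/2}$. By (3), $dy\le e^{CU(x)}\mu(dy)$ on $B(x,\rho)$. So the last term is at most $e^{CU(x)}\rho^{-3n/2}\mu(u)\le e^{CU(x)}\rho$. ∎

### 2.4 Conclusion

Suppose first that $m\ge N$ and $U(x)\le h^{-1/2}$. Given $|f|\le1$, put $u=\frac12|P^{m-N}f-\mu(f)|$. Then $0\le u\le1$, and
$$|P^mf(x)-\mu(f)|\le2P^Nu(x),\qquad\mu(u)^2\le\operatorname{Var}(P^{m-N}f).$$
Apply Lemmas 4 and 3, using $Nh\le2$ and the inequality $(s+t)^\alpha\le s^\alpha+t^\alpha$ for $\alpha\in(0,1]$. Taking the supremum over $f$ gives
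$$\tfrac12\|P^m(x,\cdot)-\mu\|_{\rm TV}\le e^{CU(x)}\big(e^{-cmh}+e^{-c/\sqrt h}\big).\tag{10}$$
Enlarge $C$ so that $C\ge c$. If $m<N$ or $U(x)>h^{-1/2}$, the right side of (10) is then at least $1$. So (10) holds for all $m$ and $x$.

Finally, the left side of (10) is at most $1$, so it is at most its own $\alpha$-th power, where $\alpha=\min(1,\theta/C)$. This gives
$$\tfrac12\|P^m(x,\cdot)-\mu\|_{\rm TV}\le e^{\theta U(x)}\big(e^{-\alpha cmh}+e^{-\alpha c/\sqrt h}\big).$$
Theorem 1, and with it Theorem A, is proved. ∎

## 3. The optimal exponent

### 3.1 Proof of Theorem 2(i)

The threshold $h^{-1/2}$ in (5) arises because the ball there is centred at $x$. We now centre it at the mean of the proposal, $T(x)=x-h\nabla U(x)$. Put $\delta=1/(4Ke^K)$.

**Lemma 5.** *If $U(x)\le\delta/h$, then $p(x,\cdot)\ge ch^{-n/2}$ on $B(T(x),\sqrt h)$, and hence $r(x)\le1-c$.*

The proof adapts the usual proof of co-coercivity of the gradient of a convex function [15, Theorem 2.1.5]. A related uniform acceptance bound for strongly log-concave targets appears in [9].

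*Proof.* Let $y=T(x)+\eta$ with $|\eta|\le\sqrt h$. Then $q(x,y)=\gamma_h(\eta)\ge ch^{-n/2}$. It remains to bound the second term of the minimum in (2).

Since $h\le hU(x)\le\delta$, we have $|y-x|\le K\delta+\sqrt\delta\le1$. By (3), $\|D^2U\|\le1/h$ on $B(x,1)$. So $w=\nabla U(y)-\nabla U(x)$ satisfies $|hw|\le1$. Put
$$F(z)=U(z)-U(y)-\nabla U(y)\cdot(z-y).$$
Then $\nabla F(x)=-w$, and $F(z)\ge-K|z-y|^2/2$ by (H3). Taylor's formula on $B(x,1)$ gives
$$-2K\le F(x+hw)\le F(x)-\tfrac h2|w|^2.$$
We also have the identity
$$|x-y+h\nabla U(y)|^2=|\eta+hw|^2+4h\,\nabla U(y)\cdot(x-y).$$
Since $|\eta+hw|^2\le2h+2h^2|w|^2$, it follows that
$$e^{U(x)-U(y)}q(y,x)=e^{F(x)}\gamma_h(\eta+hw)\ge(4\pi h)^{-n/2}e^{F(x)-\frac12-\frac h2|w|^2}\ge(4\pi h)^{-n/2}e^{-2K-\frac12}.\qquad∎$$

Now repeat Section 2 with Lemma 5 in place of (5).

In the proof of Lemma 3, replace $g$ by $\tilde g=g\circ T$. This function is bounded and $C^1$, and
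$$|\nabla\tilde g(x)|\le(1+KhU(x))\,|\nabla g(T(x))|.$$
Since $\nabla g$ is bounded, Lemma 2 applies to $\tilde g$. Use (6) with $z=T(x)$ and $t=Pf(x)$. In place of (7), we get
$$|\tilde g-Pf|^2+h|\nabla\tilde g|^2\le C\big(P(f^2)-(Pf)^2\big)+CU^2\mathbf 1_{\{U>\delta/h\}}.$$
Hence (8) holds with $\varepsilon=\mu(U^2\mathbf 1_{\{U>\delta/h\}})$. By (4),
$$\operatorname{Var}(P^mf)\le e^{-cmh}+Ce^{-c/h}.$$

In Lemma 4, the hypothesis on $x$ was used only to get $r(x)\le1-c$. So that lemma also holds when $U(x)\le\delta/h$.

Section 2.4 now gives (10) with $e^{-c/h}$ in place of $e^{-c/\sqrt h}$, for $m\ge N$ and $U(x)\le\delta/h$. In the remaining cases the right side is at least $1$, once $C\ge c/\delta$. Taking the $\alpha$-th power finishes the proof. ∎

### 3.2 Proof of Theorem 2(ii)

We exhibit a set of mass at least $e^{-9/h}$ from which moves are almost never accepted. By reversibility, the chain almost never enters it.

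Let $A=\{y:7\le h\sinh y\le8\}$. This is an interval whose length tends to $\log(8/7)$ as $h\to0$, and $U\le1+8/h$ on it. So for small $h$ we have $\mu(A)\ge e^{-9/h}$ and $\min A\ge9$.

Let $y\in A$ and $s=h\sinh y\in[7,8]$. The proposal from $y$ is $y'=y-s+\eta$, with $\eta\sim\mathcal N(0,2h)$. If $|\eta|\le1$, then $y'\ge0$, so $y-y'+h\sinh y'\ge s-1$. In that case
$$\log\frac{e^{U(y)-U(y')}q(y',y)}{q(y,y')}\le1+\frac sh-\frac{(s-1)^2-1}{4h}=1-\frac{s(s-6)}{4h}\le1-\frac7{4h}.$$
Since $\mathbb P(|\eta|>1)\le2e^{-1/(4h)}$, we conclude that $1-r\le5e^{-1/(4h)}$ on $A$.

Put $u(x)=\int_Ap(x,y)\,dy$. The symmetry of $e^{-U(x)}p(x,y)$ gives
$$\mu(u)=\int_A(1-r)\,d\mu\le5e^{-1/(4h)}\mu(A).$$
Also,
$$u(0)\le\mathbb P(\eta\ge9)\le e^{-81/(4h)}\le e^{-1/(4h)}\mu(A).$$
The derivation of (9) used only $r(x)\le1-c$, which holds at $x=0$ by (5). Hence $P^ju(0)\le Ch^{-1/2}e^{-1/(4h)}\mu(A)$ for all $j$.

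Finally, $P\mathbf 1_A\le\mathbf 1_A+u$ and $0\notin A$. So for small $h$ and $m\le e^{1/(5h)}$,
$$P^m(0,A)\le\sum_{j<m}P^ju(0)\le Cmh^{-1/2}e^{-1/(4h)}\mu(A)\le\tfrac12\mu(A).$$
Therefore $\|P^m(0,\cdot)-\mu\|_{\rm TV}\ge2\big(\mu(A)-P^m(0,A)\big)\ge e^{-9/h}$. ∎

## References

1. N. Bou-Rabee, M. Hairer, E. Vanden-Eijnden, *Non-asymptotic mixing of the MALA algorithm*, arXiv:1008.3514 (2010). Journal version, by N. Bou-Rabee and M. Hairer: IMA J. Numer. Anal. 33 (2013).
2. G. O. Roberts, R. L. Tweedie, *Exponential convergence of Langevin distributions and their discrete approximations*, Bernoulli 2 (1996).
3. A. Durmus, É. Moulines, *On the geometric convergence for MALA under verifiable conditions*, arXiv:2201.01951.
4. A. Eberle, *Error bounds for Metropolis–Hastings algorithms applied to perturbations of Gaussian measures in high dimensions*, arXiv:1210.1180.
5. A. Eberle, M. B. Majka, *Quantitative contraction rates for Markov chains on general state spaces*, arXiv:1808.07033.
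6. N. Bou-Rabee, S. Oberdörster, *Mixing of Metropolis-adjusted Markov chains via couplings: the high acceptance regime*, arXiv:2308.04634.
7. R. Dwivedi, Y. Chen, M. J. Wainwright, B. Yu, *Log-concave sampling: Metropolis–Hastings algorithms are fast*, J. Mach. Learn. Res. 20 (2019).
8. Y. Chen, K. Gatmiry, *A simple proof of the mixing of Metropolis-adjusted Langevin algorithm under smoothness and isoperimetry*, arXiv:2304.04095.
9. S. Liu, X. T. Tong, *Spectral gap of Metropolis algorithms for non-smooth distributions under isoperimetry*, arXiv:2601.21763.
10. D. Bakry, F. Barthe, P. Cattiaux, A. Guillin, *A simple proof of the Poincaré inequality for a large class of probability measures including the log-concave case*, Electron. Commun. Probab. 13 (2008).
11. M. Röckner, F.-Y. Wang, *Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups*, J. Funct. Anal. 185 (2001).
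12. C. Andrieu, A. Lee, S. Power, A. Q. Wang, *Weak Poincaré inequalities for Markov chains: theory and applications*, arXiv:2312.11689.
13. P. Diaconis, G. Lebeau, L. Michel, *Geometric analysis for the Metropolis algorithm on Lipschitz domains*, Invent. Math. 185 (2011).
14. A. Belloni, V. Chernozhukov, *On the computational complexity of MCMC-based estimators in large samples*, Ann. Statist. 37 (2009).
15. Yu. Nesterov, *Introductory Lectures on Convex Optimization*, Kluwer, 2004.
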